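\documentclass[prl,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}

\newcommand{\ua}{\uparrow}
\newcommand{\da}{\downarrow}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}
\def\be{\begin{equation}}
\def\ee{\end{equation}}

\begin{document}

\title{Algebraic thermodynamics of the attractive Gaudin-Yang Fermi gas\\ at all couplings and temperatures}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We reduce the thermodynamic Bethe ansatz of the one-dimensional attractive Fermi gas to finitely many quadratic equations, at any coupling, any positive temperature and any spin imbalance. Earlier algebraic equations of state were expansions at strong coupling and low temperature. We show that if the Gaussian Boltzmann factor is replaced by a rational function of degree $2N$, the whole infinite system, spin strings included, is solved in closed form by two polynomials. Their coefficients are the unique admissible solution of $2N$ quadratic equations. For a Pad\'e approximant of the Gaussian, we prove that the resulting pressure differs from the exact one by at most an explicit multiple of $\sqrt N\,3^{-N}$. As an application, we obtain the density profile of a trapped gas from a nonsingular ordinary differential equation, with an explicit error bound for use in thermometry.
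\end{abstract}

\maketitle

Spin-imbalanced fermionic atoms in one-dimensional (1D) tubes realize the Gaudin-Yang model \cite{Gaudin,Yang}, and their density profiles have been measured \cite{Liao}. For attractive interaction the gas is a mixture of bound pairs and unpaired atoms. Its temperature is inferred by fitting the profiles, so an equation of state of known accuracy is needed.

The thermodynamic Bethe ansatz (TBA) of Takahashi and Lai \cite{Takahashi,Lai,review} gives the equation of state through infinitely many nonlinear integral equations, which must be truncated in numerical work \cite{KB}. Zhao, Guan, Liu, Batchelor and Oshikawa \cite{Zhao} reduced them to four algebraic equations involving polylogarithms. Their reduction requires strong coupling and a temperature far below both the binding energy and the Zeeman energy. Guan and Ho \cite{GuanHo} carried the expansion to third order in the inverse coupling, with the leading spin-wave term, and Yu and Guan \cite{YuGuan} extended it to more components. These expansions do not cover intermediate coupling or thermal pair breaking, and they come without error bounds. For the repulsive gas, P\^a\c tu and Kl\"umper \cite{PK} found an exact description by two nonlinear integral equations.

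In this paper we give an algebraic equation of state for the attractive gas that is free of all three restrictions of Ref.~\cite{Zhao}. It consists of $2N$ quadratic equations and has a proved error that falls exponentially with $N$. As in Ref.~\cite{Zhao}, the TBA equations are the starting point. We do not address their derivation from the Hamiltonian, and we report no numerical calculations.

Several ingredients have earlier sources. Wronskian solutions of the Hirota relation \cite{KLWZ} have been used to reduce infinite TBA systems to finitely many integral equations \cite{GKV}, including that of the Hubbard model \cite{CCMT}. Particular rational solutions of TBA systems are known from integrable quenches \cite{Piroli,Rylands}. The quantum transfer matrix at finite Trotter number also leads to finitely many Bethe equations \cite{Koma}, with an error that falls as a power of that number. The Pad\'e approximants used below, their zero-free region and their rate $3^{-N}$ come from Refs.~\cite{SV,SVN}. Our contributions are the solution for general rational Boltzmann factors, the rule that selects it uniquely, and an inequality that converts an error in the Boltzmann factor into an error in the pressure.

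\medskip
{\sf Model and thermodynamic Bethe ansatz.}
In units $\hbar=2m=k_B=1$ the Hamiltonian is
\be
\mathcal H=-\sum_{\sigma=\ua,\da}\int dx\,\psi_\sigma^\dagger(\partial_x^2+\mu_\sigma)\psi_\sigma
-4\lambda\int dx\,\psi_\ua^\dagger\psi_\da^\dagger\psi_\da\psi_\ua .
\ee
Here $\lambda>0$ is the inverse 1D scattering length, and the binding energy is $\varepsilon_B=2\lambda^2$. We write $\mu_{\ua,\da}=\mu\pm h$ with $h\ge0$, $z_\sigma=e^{\mu_\sigma/T}$, and $q=z_\da/z_\ua\in(0,1]$.

The TBA has one function $y_\alpha(k)\ge0$ for each species: pairs ($\alpha=b$), unpaired atoms ($\alpha=u$), and spin strings ($\alpha=j=1,2,\dots$). With $L_\alpha=\ln(1+y_\alpha)$ and $*$ denoting convolution, the equations are \cite{Takahashi,review}
\begin{align}
y_b&=w_b\exp\big(-K_2*L_b-K_1*L_u\big),\label{tb}\\
y_u&=w_u\exp\big(-K_1*L_b+\textstyle\sum_jK_j*L_j\big),\label{tu}\\
y_j&=q^j\exp\big(-K_j*L_u-\textstyle\sum_l\Theta_{jl}*L_l\big).\label{tj}
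\end{align}
The kernels are $K_0=\delta$ and
\[
K_j(k)=\frac1\pi\frac{j\lambda}{k^2+j^2\lambda^2},\qquad
A_{jl}=\sum_{a=1}^{\min(j,l)}\big(K_{j+l-2a}+K_{j+l-2a+2}\big),\qquad
\Theta_{jl}=A_{jl}-\delta_{jl}K_0 .
\]
The bare weights and the pressure are
\be
w_u=z_\ua w(k),\qquad w_b=z_\ua z_\da|w(k+i\lambda)|^2,\qquad
p=\frac T{2\pi}\int(2L_b+L_u)\,dk, \label{wp}
\ee
with the Boltzmann factor $w(k)=e^{-k^2/T}$. By a solution we mean one with $\sum_\alpha\|L_\alpha\|<\infty$, where $\|\cdot\|$ is the supremum on the real axis. We show below that a solution exists and that its pressure is unique.

The equations of Ref.~\cite{Zhao}, in their final form, result from dropping the strings and replacing $K_j(k)$ by $K_j(0)$. We keep all strings and all kernels, and approximate only $w$.

\medskip
{\sf Exact thermodynamics.}
For a real polynomial $X(\zeta)$, put $X^{[j]}(k)=X(j\lambda-ik)$. Then $|X^{[j]}|^2=X(j\lambda-ik)X(j\lambda+ik)$ is an even polynomial in $k$. We call $X$ \emph{stable} if all its zeros have negative real part. For monic $X$, let $c(X)$ be minus the sum of its zeros.

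Consider a rational Boltzmann factor
\be
w(k)=C(k)/|D^{[0]}|^2 . \label{rat}
\ee
Here $D$ is real and monic of degree $N$, with $D(\zeta-\lambda)$ stable. The polynomial $C$ is even, positive on the real axis, and of degree at most $2N-2$. Our central result is that the TBA is then solved by two real monic polynomials $F$ and $Q$ of degree $N$ which satisfy
\begin{align}
|F^{[0]}|^2-|Q^{[0]}|^2&=(z_\ua-z_\da)\,C,\label{m1}\\
z_\ua|Q^{[-1]}|^2-z_\da|F^{[-1]}|^2&=(z_\ua-z_\da)\,|D^{[-1]}|^2.\label{m2}
\end{align}
To include $h=0$, write $F=Q+(1-q)G$ with $G$ real and $\deg G<N$, and define
\[
H(\zeta,\xi)=Q(\zeta)G(\xi)+G(\zeta)Q(\xi)+(1-q)G(\zeta)G(\xi),\qquad
H_j(k)=H(j\lambda-ik,j\lambda+ik).
\]
Since $F(\zeta)F(\xi)-Q(\zeta)Q(\xi)=(1-q)H(\zeta,\xi)$, a factor $1-q$ can be removed from Eqs.~\eqref{m1} and \eqref{m2}. This leaves
\be
H_0=z_\ua C,\qquad |Q^{[-1]}|^2-qH_{-1}=|D^{[-1]}|^2. \label{main}
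\ee
Comparing the coefficients of $1,k^2,\dots,k^{2N-2}$ gives $2N$ quadratic equations for the $2N$ coefficients of $Q$ and $G$. We call a solution \emph{admissible} if $F(\zeta)$ and $Q(\zeta-\lambda)$ are stable.

To approximate the Gaussian, take $N=3r$ with $r\ge2$ even, and define the polynomials
\be
U(x)=\int_0^\infty(t-x)^rt^Ne^{-t}dt,\qquad V(x)=\int_0^\infty t^r(t+x)^Ne^{-t}dt .
\ee
Their ratio $U/V$ is a Pad\'e approximant of $e^{-x}$. Let $x_1,\dots,x_N$ be the zeros of $V$, which depend only on $N$. Then $w(k)=U(k^2/T)/V(k^2/T)$ corresponds to
\be
C(k)=\frac{T^N}{r!}\,U(k^2/T),\qquad D(\zeta)=\prod_{a=1}^N\Big(\zeta+\sqrt{-Tx_a}\Big), \label{pade}
\ee
with principal square roots.

The following statements hold for all $\lambda>0$, $T>0$, real $\mu$ and $h\ge0$.

\smallskip\noindent
(i) \emph{Equations \eqref{main} have exactly one admissible solution, and their Jacobian is invertible there.}

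\smallskip\noindent
(ii) \emph{With the Boltzmann factor \eqref{rat}, the TBA equations are solved exactly by the rational functions \eqref{ysol} below. The pressure is}
\be
p_N=T\,[\,c(F)+c(Q)-2c(D)\,]. \label{pN}
\ee

\noindent
(iii) \emph{Let $N$ be a multiple of $6$ with $N\ge3\varepsilon_B/T$. Then the choice \eqref{pade} meets the conditions on $C$ and $D$, and the pressure $p$ of the Gaudin-Yang gas satisfies}
\be
|p-p_N|\le\delta_N\equiv2.1\,\sqrt N\;3^{-N}\,T^{3/2}\Big(z_\ua+z_\da+8z_\ua z_\da e^{4\varepsilon_B/T}\Big). \label{err}
\ee

An accuracy $\epsilon\,T^{3/2}$ is therefore reached with $N=O[(\varepsilon_B+|\mu|+h)/T+\ln(1/\epsilon)]$. For example, the point $T=\varepsilon_B$, $\mu=h=0$ lies far outside the regime of Refs.~\cite{Zhao,GuanHo}. There Eq.~\eqref{err} gives $\delta_{24}<2\times10^{-8}\,T^{3/2}$. The required $N$ grows like $1/T$, so the polylogarithm expansions remain the cheaper approximation for very cold, strongly coupled gases.

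Two limits serve as checks. At $\lambda=0$, Eqs.~\eqref{m1} and \eqref{m2} give $|F^{[0]}/D^{[0]}|^2=1+z_\ua w$ and $|Q^{[0]}/D^{[0]}|^2=1+z_\da w$. By Eq.~\eqref{poisson} below, $p_N$ is then the pressure of two ideal Fermi gases. At $z_\da=0$ one finds $Q=D$ and a single ideal gas, for any $\lambda$.

We prove (ii), (i) and (iii) in that order.

\medskip
{\sf Elementary identities.}
Let $S(k)=[4\lambda\cosh(\pi k/2\lambda)]^{-1}$, so that $\int S=1/2$, and write $\phi^\pm(k)=\phi(k\pm i\lambda)$. The Fourier transforms of $K_j$ and $S$ are $e^{-j\lambda|\omega|}$ and $1/(2\cosh\lambda\omega)$. Hence, for $j\ge1$ and with $A_{0l}=0$,
\be
K_j=S*(K_{j-1}+K_{j+1}),\qquad \Theta_{jl}=S*(A_{j-1,l}+A_{j+1,l}). \label{kern}
\ee
If $\phi$ is bounded and analytic in $|\im k|\le\lambda$, the residue theorem and Eq.~\eqref{kern} give
\be
\phi=S*(\phi^++\phi^-),\qquad K_j*(\phi^++\phi^-)=(K_{j-1}+K_{j+1})*\phi . \label{strip}
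\ee
For stable monic $X$ and $Y$ of equal degree, Poisson's formula and its large-$j$ limit give
\be
K_j*\ln\Big|\frac{X^{[0]}}{Y^{[0]}}\Big|^2=\ln\Big|\frac{X^{[j]}}{Y^{[j]}}\Big|^2,\qquad
\int\frac{dk}{2\pi}\ln\Big|\frac{X^{[0]}}{Y^{[0]}}\Big|^2=c(X)-c(Y). \label{poisson}
\ee

We shall often use a \emph{convexity principle}: if $m_j\ge0$, $m_0=0$, $2m_j\le m_{j-1}+m_{j+1}$ and $m_j=o(j)$, then all $m_j$ vanish. Indeed, the increments are nonnegative and nondecreasing, so one positive increment would force linear growth.

Finally, for any $L_\alpha$ with $\sum_\alpha\|L_\alpha\|<\infty$, put $\ell_j=K_j*L_u+\sum_lA_{jl}*L_l$. By Eq.~\eqref{kern} and $\int A_{jl}=2\min(j,l)$,
\be
\ell_0=L_u,\qquad \ell_j=L_j+S*(\ell_{j-1}+\ell_{j+1}),\qquad \|\ell_j\|=o(j). \label{rec}
\ee
By the convexity principle, these three properties determine the $\ell_j$. The string equations \eqref{tj} are equivalent to $\ell_j=\ln[q^j(1+1/y_j)]$.

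\medskip
{\sf Rational solution of the TBA equations.}
Take an admissible solution, allowing $z_\ua=0$ for later use. The function $\chi=G/F$ is analytic in $\re\zeta\ge0$ and vanishes at infinity. On that half plane,
\be
H(\zeta,\bar\zeta)/|F|^2=2\re\chi-(1-q)|\chi|^2\ge0,\qquad\text{and hence}\quad|Q/F|\le1. \label{pos}
\ee
The reason is that this expression is superharmonic, and it is nonnegative on the imaginary axis by Eq.~\eqref{main}.

Let $(j)_q=(1-q^j)/(1-q)$, with $(j)_1=j$, and let $d_j=|D^{[j]}|^2$. Define
\begin{align}
\tau_j(k)&=(j)_q\,|Q^{[j]}|^2+H_j\qquad(j\ge-1),\\
R(\zeta)&=Q(\zeta+\lambda)Q(\zeta-\lambda)+G(\zeta+\lambda)Q(\zeta-\lambda)-q\,Q(\zeta+\lambda)G(\zeta-\lambda).
\end{align}
The polynomial $R$ is monic of degree $2N$, and $c(R)=c(F)+c(Q)$. Equations \eqref{main} say that $\tau_0=z_\ua C$ and $\tau_{-1}=-d_{-1}/q$. We also have
\[
(1-q)\tau_j=|F^{[j]}|^2-q^j|Q^{[j]}|^2,\qquad
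(1-q)R^{[j]}=F^{[j+1]}Q^{[j-1]}-q\,Q^{[j+1]}F^{[j-1]} .
\]
Multiplying out gives the Hirota relation
\be
\tau_j^+\tau_j^-=\tau_{j-1}\tau_{j+1}+q^{j-1}|R^{[j]}|^2\qquad(j\ge0). \label{hirota}
\ee
It is an identity in $Q$ and $G$, and it extends to $q=1$ by continuity.

\emph{The polynomial $R$ is stable.} For $q<1$, consider
\[
q\,\frac{Q(\zeta+\lambda)}{F(\zeta+\lambda)}\,\frac{F(\zeta-\lambda)}{Q(\zeta-\lambda)} .
\]
This function is bounded and analytic in $\re\zeta\ge0$. On the imaginary axis its modulus is at most $\sqrt q$, by Eqs.~\eqref{pos} and \eqref{m2}. It therefore never equals $1$ in the half plane, so $R\ne0$ there. For $q=1$,
\[
R(\zeta)=Q(\zeta+\lambda)Q(\zeta-\lambda)\,[1+\chi(\zeta+\lambda)-\chi(\zeta-\lambda)] .
\]
Equation \eqref{main} gives $\re\chi(\zeta-\lambda)\le1/2$ on the imaginary axis, and hence in the half plane. With Eq.~\eqref{pos}, the bracket has real part at least $1/2$.

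\emph{For $j\ge1$, $\tau_j$ has no zeros in $|\im k|\le\lambda$.} In this strip $\zeta=j\lambda-ik$ and $\xi=j\lambda+ik$ have nonnegative real parts, and $\tau_j=F(\zeta)F(\xi)f_j$ with
\be
f_j=(j)_q+q^j\big[\chi(\zeta)+\chi(\xi)-(1-q)\chi(\zeta)\chi(\xi)\big]. \label{fj}
\ee
Equation \eqref{pos} gives $\re f_j\ge(j)_q$. This is immediate for $q=1$. For $q<1$ it follows from $(1-q)f_j=1-q^jQ(\zeta)Q(\xi)/[F(\zeta)F(\xi)]$.

We may therefore define
\be
\phi_j=\ln\frac{\tau_j}{(j)_q\,d_j}\quad(j\ge1),\qquad v=\ln\frac{|R^{[0]}|^2}{d_{-1}d_1}.
\ee
All these functions are real on the real axis and are $O(k^{-2})$. By Eq.~\eqref{fj}, the $\phi_j$ are bounded and analytic in the strip and tend to zero uniformly as $j\to\infty$. By Eq.~\eqref{poisson}, $K_j*v=\ln[|R^{[j]}|^2/(d_{j-1}d_{j+1})]$.

We claim that the TBA equations are solved by
\be
y_b=\frac{z_\ua z_\da|C(k+i\lambda)|^2}{\tau_1d_{-1}},\qquad
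y_u=\frac{\tau_0\tau_2}{|R^{[1]}|^2},\qquad
y_j=\frac{q^j|R^{[j+1]}|^2}{\tau_j\tau_{j+2}} . \label{ysol}
\ee
These functions are nonnegative. Also $\|y_j\|=O\big(q^j/[(j)_q(j+2)_q]\big)$, which is summable even at $q=1$. Equation \eqref{hirota} and $d_j^+d_j^-=d_{j-1}d_{j+1}$ give
\be
L_b=v-\phi_1,\qquad L_u=\phi_1^++\phi_1^--K_1*v,\qquad
L_j=L_j^0+\phi_{j+1}^++\phi_{j+1}^--\phi_j-\phi_{j+2}, \label{Ls}
\ee
where $L_j^0=\ln\{(j+1)_q^2/[(j)_q(j+2)_q]\}$. These constants have the sum $\sum_jL_j^0=\ln(1+q)$.

For the pairs, Eq.~\eqref{strip} and $K_1*K_1=K_2$ give $K_2*L_b+K_1*L_u=\phi_1$. Since $y_b/w_b=d_1/\tau_1=e^{-\phi_1}$, Eq.~\eqref{tb} holds.

For the unpaired atoms, Eq.~\eqref{strip} gives $K_j*(L_j-L_j^0)=W_j-W_{j+1}$, where $W_j=K_{j-1}*\phi_{j+1}-K_j*\phi_j$ tends to zero. Thus
\[
-K_1*L_b+\sum_jK_j*L_j=\ln(1+q)+\phi_2-K_1*v=\ln(y_u/w_u),
\]
which is Eq.~\eqref{tu}.

For the strings, Eq.~\eqref{hirota} gives
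\[
\ln[q^j(1+1/y_j)]=2\ln(j+1)_q+\phi_{j+1}^++\phi_{j+1}^--K_{j+1}*v .
\]
The right side, taken for $j\ge0$, has the three properties \eqref{rec}, by Eqs.~\eqref{kern}, \eqref{strip} and \eqref{Ls}. It therefore equals $\ell_j$, which is Eq.~\eqref{tj}.

Finally, Eq.~\eqref{Ls} gives $\int(2L_b+L_u)=\int v=2\pi[c(R)-2c(D)]$. This proves (ii).

\medskip
{\sf Existence and uniqueness.}
Fix $q$, $C$ and $D$, and let $z_\ua$ vary over an interval $[0,Z]$. The proof of (i) has four steps.

(A) \emph{At $z_\ua=0$ the only admissible solution is $(Q,G)=(D,0)$.} If $q<1$, the stable monic polynomials $F$ and $Q$ have equal modulus on the imaginary axis, so they coincide. If $q=1$, then $\re\chi=0$ on the axis, so $\chi=0$. In both cases $G=0$. Then $|Q^{[-1]}|=|D^{[-1]}|$ gives $Q=D$.

(B) \emph{The Jacobian is invertible at every admissible solution.} Let a dot denote the derivative along a vector in its kernel, so that $\dot\tau_0=\dot\tau_{-1}=0$. Put $\dot\phi_0=0$ and $m_j=\|\dot\phi_j\|$. The $m_j$ are bounded, by Eq.~\eqref{fj}.

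Differentiating Eq.~\eqref{hirota} at $j=0$ gives $\dot v=\dot\phi_1/(1+y_b)$, so $\|\dot v\|\le m_1$. For $j\ge1$ it shows that $\dot\phi_j^++\dot\phi_j^-$ is, at each real $k$, a convex combination of $\dot\phi_{j-1}+\dot\phi_{j+1}$ and $K_j*\dot v$. By Eq.~\eqref{strip},
\[
2m_j\le\max(m_1,\;m_{j-1}+m_{j+1}).
\]
If $m_1>0$, induction gives $m_{j+1}-m_j\ge m_1$ for all $j$, contradicting boundedness. So $m_1=0$, and the convexity principle gives $\dot\tau_j=0$ for all $j$.

For $q<1$, $\dot\tau_j$ is a polynomial in $(j,k)$ plus $q^j$ times another such polynomial. Both must vanish identically. Hence $F(\zeta)F(\xi)$ and $Q(\zeta)Q(\xi)$ have zero derivative for independent $\zeta$ and $\xi$. The coefficients of $\xi^N$ give $\dot F=\dot Q=0$, so $\dot G=0$. For $q=1$ the same reasoning applies to $(\zeta+\xi)Q(\zeta)Q(\xi)/2\lambda+H(\zeta,\xi)$. The coefficient of $\xi^{N+1}$ gives $\dot Q=0$, and then that of $\xi^N$ gives $\dot G=0$.

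(C) \emph{The admissible solutions are bounded.} Let $\zeta=-\lambda-ik$ with $k$ real. The first of Eqs.~\eqref{main}, evaluated at $k-i\lambda$, reads
\[
G(\zeta)=g-Q(\zeta)\chi(-\zeta),\qquad g=z_\ua C(k-i\lambda)/F(-\zeta).
\]
Since $F$ is stable, $|g|\le Z|C(k-i\lambda)|/\lambda^N$. Substituting, with $Q=Q(\zeta)$ and $\chi=\chi(-\zeta)$, we find
\[
H_{-1}=-|Q|^2\big[2\re\chi-(1-q)|\chi|^2\big]+2\re\big\{\bar gQ\,[1-(1-q)\chi]\big\}+(1-q)|g|^2 .
\]
By Eq.~\eqref{pos}, this is at most $2|g||Q|+|g|^2$. The second of Eqs.~\eqref{main} then gives $|Q^{[-1]}|\le|D^{[-1]}|+3|g|$ at every real $k$. This bounds the coefficients of $Q$.

For $q<1$, Eq.~\eqref{m1} now bounds $F$ and hence $G$. For $q=1$, $H_0=z_\ua C$ is a linear system for $G$. As in (A), it is invertible whenever $Q$ is stable. Since $Q$ stays in a compact set of polynomials with zeros in $\re\zeta\le-\lambda$, $G$ is bounded.

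(D) \emph{A limit of admissible solutions is admissible.} We need only exclude zeros on the imaginary axis. At a real zero of $Q^{[-1]}$, the second of Eqs.~\eqref{main} would read $-q(1-q)|G^{[-1]}|^2=d_{-1}>0$, which is impossible. Moreover $|F^{[0]}|^2=|Q^{[0]}|^2+(1-q)z_\ua C\ge\lambda^{2N}$.

By (C) and (D), the admissible solutions over $[0,Z]$ form a compact set. By (B) and the implicit function theorem, their number is independent of $z_\ua$. By (A) that number is one. This proves (i).

\medskip
{\sf Comparison of pressures.}
We now allow $w_b$ and $w_u$ to be any bounded integrable functions that are positive almost everywhere. We show that two TBA solutions with the same $q$, and with weights $w_\alpha$ and $w'_\alpha$, satisfy
\be
|p'-p|\le\frac T{2\pi}\int dk\left[2\Big|\ln\frac{1+w_b'}{1+w_b}\Big|+\Big|\ln\frac{1+(1+q)w_u'}{1+(1+q)w_u}\Big|\right]. \label{comp}
\ee
The right side involves only ideal gases of pairs and atoms. Taking $w'_\alpha=w_\alpha$ shows that the pressure is unique.

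(A$'$) \emph{Every solution obeys}
\be
L_j\le L_j^0,\qquad y_b\le w_b,\qquad y_u\le(1+q)w_u . \label{apriori}
\ee
The string equations make $L_j=-\ln(1-q^je^{-\ell_j})$ a decreasing function of $\ell_j$. The constants $L_j^0$ and $\ell_j^0=2\ln(j+1)_q$ obey this relation and the recursion in Eq.~\eqref{rec}, with $\ell_0^0=0\le\ell_0$. Let $m_j=\sup(\ell_j^0-\ell_j)_+$, which is at most $2\ln(j+1)$. Where $\ell_j<\ell_j^0$ we have $L_j>L_j^0$, so the recursion gives $2m_j\le m_{j-1}+m_{j+1}$. Hence $m_j=0$ and $L_j\le L_j^0$. The other two bounds follow from Eqs.~\eqref{tb} and \eqref{tu}.

(B$'$) Let occupation functions $0\le\theta_\alpha(k)\le1$ be given, with $\theta_b$ and $\theta_u$ integrable and $\sum_j\|\theta_j\|<\infty$. The Bethe equations for the densities of states $\nu_\alpha/2\pi$ are, with $\rho_\alpha=\theta_\alpha\nu_\alpha$,
\be
\nu_b=2-K_2*\rho_b-K_1*\rho_u,\quad
\nu_u=1-K_1*\rho_b-\sum_jK_j*\rho_j,\quad
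\nu_j=K_j*\rho_u-\sum_l\Theta_{jl}*\rho_l . \label{dens}
\ee
\emph{They have a solution with $\sum_\alpha\|\rho_\alpha\|<\infty$, and every such solution obeys}
\be
1\le\nu_b\le2,\qquad0\le\nu_u\le1,\qquad0\le\nu_j\le1. \label{nub}
\ee
To see this, introduce the hole densities $\eta_\alpha=\nu_\alpha-\rho_\alpha$ and set $\eta_0=\rho_u$. Equations \eqref{dens} and \eqref{kern} imply
\be
\nu_b=1+K_1*\eta_u+\sum_jK_{j+1}*\rho_j,\qquad
\nu_u=S*(\eta_b+\eta_1),\qquad
\nu_j=S*(\eta_{j-1}+\eta_{j+1}). \label{holes}
\ee
Let $m_\alpha$ be the supremum of the negative part of $\nu_\alpha$. By Eq.~\eqref{dens}, $m_j=o(j)$.

Consider the map $\rho_\alpha\mapsto\theta_\alpha\max(\nu_\alpha,0)$, with $\nu$ computed from Eq.~\eqref{dens}. It preserves the convex set $0\le\rho_b\le2\theta_b$, $0\le\rho_u\le\theta_u$, $0\le\rho_j\le\theta_j$. This set is compact and metrizable in the product weak-$*$ topology. The map is continuous, because the convolutions turn weak-$*$ convergence into bounded pointwise convergence. By the Schauder-Tychonoff theorem it has a fixed point.

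At the fixed point $\rho_\alpha\ge0$, and $\eta_\alpha$ has the same negative part as $\nu_\alpha$. The last of Eqs.~\eqref{holes} and the convexity principle give $m_j=0$. The first two give $m_b\le m_u\le m_b/2$. So all $\nu_\alpha\ge0$, and the fixed point solves Eq.~\eqref{dens}.

Next, take any solution with $\nu_b\ge0$. The convexity principle applies to the sequence $m_b,m_u,m_1,m_2,\dots$, so all $\nu_\alpha\ge0$. Equations \eqref{dens} and \eqref{holes} then give Eq.~\eqref{nub}. In particular, no solution has $\inf\nu_b\in[0,1)$. Along the straight segment from the fixed point to any other solution, $\inf\nu_b$ is continuous and so stays at least $1$. This proves (B$'$).

Integrating $\eta_j=K_j*\rho_u-\sum_lA_{jl}*\rho_l\ge0$ and letting $j\to\infty$, we also obtain
\be
\sum_ll\int\rho_l\le\frac12\int\rho_u . \label{spin}
\ee

(C$'$) For two TBA solutions put $\delta L_\alpha=L'_\alpha-L_\alpha$, $\Delta_\alpha=\ln(y'_\alpha/y_\alpha)$ and $\Delta^0_\alpha=\ln(w'_\alpha/w_\alpha)$, with $\Delta_j^0=0$. Equations \eqref{tb}--\eqref{tj} express $\Delta_\alpha^0-\Delta_\alpha$ linearly through the $\delta L$. Multiply by $\rho_\alpha$, integrate, and sum over $\alpha$. Moving the even kernels onto $\rho$ and using Eq.~\eqref{dens} gives
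\be
\frac{2\pi}T(p'-p)=\int(\rho_b\Delta_b^0+\rho_u\Delta_u^0)+\sum_\alpha\int\nu_\alpha\,(\delta L_\alpha-\theta_\alpha\Delta_\alpha), \label{pair}
\ee
provided $\theta_b\Delta_b^0$ and $\theta_u\Delta_u^0$ are integrable. The rearrangement is absolutely convergent, by Eq.~\eqref{spin}, the bound $\sum_l\Theta_{jl}*\rho_l\le K_j*\rho_u$, and $\sum_\alpha\|\delta L_\alpha\|<\infty$. Equation \eqref{pair} is a finite-difference form of the variational argument of Yang and Yang \cite{YY}.

Now choose the averaged occupations
\be
\theta_\alpha=\int_0^1\frac{y_\alpha^{1-t}(y_\alpha')^{t}}{1+y_\alpha^{1-t}(y_\alpha')^{t}}\,dt . \label{sec}
\ee
They meet the conditions of (B$'$), by Eq.~\eqref{apriori}. They also satisfy $\theta_\alpha\Delta_\alpha=\delta L_\alpha$, so the last sum in Eq.~\eqref{pair} vanishes. Inserting Eq.~\eqref{apriori} into Eq.~\eqref{sec} and integrating over $t$ gives
\[
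\theta_b|\Delta_b^0|\le\Big|\ln\frac{1+w_b'}{1+w_b}\Big|,\qquad
\theta_u|\Delta_u^0|\le\Big|\ln\frac{1+(1+q)w_u'}{1+(1+q)w_u}\Big| .
\]
Together with Eq.~\eqref{nub}, this proves Eq.~\eqref{comp}.

The same identity shows that \emph{the equations of Ref.~\cite{Zhao}, with the strings dropped, never overestimate the pressure.} Since $K_j(k)\le K_j(0)$, their solution obeys Eqs.~\eqref{tb} and \eqref{tu} with $L_j=0$ and with weights smaller than the true ones by bounded factors. Take it as the unprimed solution, with $\theta_\alpha=y_\alpha/(1+y_\alpha)$. Then $\rho_j=0$, so the string equations are not needed, and the strings contribute $\int\nu_jL'_j\ge0$ to Eq.~\eqref{pair}. The other terms are nonnegative because $\Delta^0_\alpha\ge0$ and $\ln(1+e^x)$ is convex.

\medskip
{\sf Exponential convergence.}
It remains to estimate the Pad\'e error, both on the real axis and on the line $\im k=\lambda$ that determines the pair weight. In this part $k$ and $\lambda$ are measured in units of $\sqrt T$. The hypothesis of (iii) then reads $\lambda^2\le r/2$.

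We first locate the zeros of $V$, following Ref.~\cite{SV}. Let $V_j(x)=\int_0^\infty t^r(t+x)^je^{-t}dt$ and $\gamma_j=V_{j+1}/V_j-x$. Integration by parts gives $V_{j+1}=(x+r+j+1)V_j-jxV_{j-1}$, that is,
\be
\gamma_0=r+1,\qquad \gamma_j=r+1+\frac j{1+x/\gamma_{j-1}} . \label{cf}
\ee
Suppose $(\im\sqrt x)^2<r+1$. If $\re\gamma\ge r+1$, then $\re(x/\gamma)\ge(\re x-|x|)/(2r+2)>-1$. By induction, $\re\gamma_j\ge r+1$ and $V_{j+1}\ne0$ for all $j$. Every zero of $V=V_N$ therefore has $|\im\sqrt{x_a}|\ge\sqrt{r+1}>\lambda$, so $D(\zeta-\lambda)$ is stable. Also $C>0$ because $r$ is even, and $\deg C=2r\le2N-2$.

The remainder is
\be
E(x)=U(x)-e^{-x}V(x)=\int_0^x(x-t)^rt^Ne^{-t}dt=x^{N+r+1}\int_0^1(1-t)^rt^Ne^{-tx}dt . \label{rem}
\ee
For $0\le t\le x$ put $a=t/(t+x)\le1/2$. Then $(x-t)^rt^N=t^r(t+x)^N[(1-2a)a^2]^r$, and $(1-2a)a^2\le\min(1/27,\,a/8)$. Hence $E/V\le\frac{27}8\,3^{-N}\langle t/(t+x)\rangle$, where the average has weight $t^r(t+x)^Ne^{-t}$ on $t>0$. By Eq.~\eqref{cf}, $\langle t\rangle=\gamma_N\le B\equiv4r+1$. Jensen's inequality gives
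\be
0\le\frac{E(x)}{V(x)}\le\mathcal E(x)\equiv\frac{27}8\,3^{-N}\frac B{B+x}\qquad(x\ge0). \label{real}
\ee

Next let $x=(k+i\lambda)^2$ with $k$ real, so that $|x|=k^2+\lambda^2$. We need three estimates.
\begin{itemize}
\item Since $\re x=|x|-2\lambda^2$, Eq.~\eqref{rem} gives $|E(x)|\le e^{2\lambda^2}E(|x|)$.
\item The coefficients of $V(x)=\sum_j\binom Nj(r+N-j)!\,x^j$ show that $V'\le\frac34V$ on the positive axis. Thus $V(|x|)\le e^{3\lambda^2/4}V(k^2)$.
\item The zeros of $V(k^2)$ form $N$ conjugate pairs $k_1\pm ik_2$ with $k_2^2\ge r+1$. Each pair obeys $|(k-k_1+i\lambda)^2+k_2^2|\ge(k-k_1)^2+k_2^2-\lambda^2$. Using $1-a\ge4^{-a}$ for $0\le a\le1/2$, we get
\[
|V(x)|\ge\Big(1-\frac{\lambda^2}{r+1}\Big)^NV(k^2)\ge4^{-3\lambda^2}V(k^2).
\]
\end{itemize}
Because $2+\frac34+3\ln4<7$, these combine to $|w(k+i\lambda)-e^{-x}|\le e^{7\lambda^2}\mathcal E(k^2)$. The right side is at most $2e^{\lambda^2}$, since $N\ge6\lambda^2$, $N\ge6$ and $\frac{27}8(e/3)^6<2$. As $|e^{-x}|\le e^{\lambda^2}$, we obtain
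\be
\Big||w(k+i\lambda)|^2-|e^{-x}|^2\Big|\le4e^{8\lambda^2}\mathcal E(k^2). \label{cplx}
\ee

By Eqs.~\eqref{real} and \eqref{cplx}, the rational weights converge uniformly to the Gaussian ones as $N\to\infty$. The solutions \eqref{ysol} obey Eq.~\eqref{apriori}, so along a subsequence all $L_\alpha$ converge weak-$*$. The right sides of Eqs.~\eqref{tb}--\eqref{tj} then converge pointwise, and the limit solves the TBA with the Gaussian weights. Hence $p$ exists.

Finally, insert Eqs.~\eqref{real} and \eqref{cplx} into Eq.~\eqref{comp}, and use $|\ln(1+a)-\ln(1+a')|\le|a-a'|$ and $\int\mathcal E(k^2)\,dk=\frac{27}8\pi\sqrt B\,3^{-N}$. In the original units this gives
\[
|p-p_N|\le\frac{27}{16}\sqrt B\;3^{-N}\,T^{3/2}\Big(z_\ua+z_\da+8z_\ua z_\da e^{4\varepsilon_B/T}\Big).
\]
Since $B\le3N/2$ and $\frac{27}{16}\sqrt{3/2}<2.1$, statement (iii) follows.

\medskip
{\sf Application: density profiles and thermometry.}
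In a harmonic trap, the local density approximation sets $\mu(x)=\mu_0-\frac12m\omega^2x^2$ at constant $h$ and $T$. Thus $q$, $C$ and $D$ are the same throughout the cloud, and only $z_\ua$ varies. Moving from the edge of the cloud to its center is exactly the continuation used to prove (i).

Let $\mathbf X$ be the vector of the $2N$ coefficients of $Q$ and $G$. Let $J(\mathbf X)$ be the Jacobian of Eqs.~\eqref{main}, whose entries are affine in $\mathbf X$. The density profile $n_N=\partial p_N/\partial\mu$ follows from
\be
J(\mathbf X)\,\frac{d\mathbf X}{dz_\ua}=\binom C0,\qquad (Q,G)\big|_{z_\ua=0}=(D,0),\qquad
n_N=z_\ua\frac d{dz_\ua}\big[c(F)+c(Q)\big], \label{ode}
\ee
where $C$ stands for its vector of coefficients. By (i), this differential equation never meets a singularity and always follows the admissible solution.

The error in the exact density $n=\partial p/\partial\mu$ is also controlled. Under the hypotheses of (iii),
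\be
|n-n_N|\le9\sqrt{n_N\,\delta_N/T}\qquad\text{whenever}\quad4\delta_N\le Tn_N . \label{nerr}
\ee

To prove this, compare the TBA solutions at $\mu$ and $\mu+Tt$, with $0<|t|\le1/2$, for either Boltzmann factor. Then $\Delta_b^0=2t$ and $\Delta_u^0=t$. The functions $(\Delta_b,\Delta_u,-\Delta_j)/t$ solve Eq.~\eqref{dens} with the occupations \eqref{sec}. By Eq.~\eqref{nub}, $|\Delta_\alpha|\le2|t|$ for all $\alpha$.

Now apply Eq.~\eqref{pair} with $\theta_\alpha=y_\alpha/(1+y_\alpha)$. Since $\delta L_\alpha=\ln[1+\theta_\alpha(e^{\Delta_\alpha}-1)]$,
\[
0\le\delta L_\alpha-\theta_\alpha\Delta_\alpha\le\theta_\alpha\big(e^{\Delta_\alpha}-1-\Delta_\alpha\big)\le3t^2\theta_\alpha .
\]
By Eq.~\eqref{spin}, $\sum_\alpha\int\rho_\alpha\le\frac32\int(2\rho_b+\rho_u)$. Hence $p$ is differentiable in $\mu$, with $n=\int(2\rho_b+\rho_u)/2\pi$, and
\be
0\le p(\mu+Tt)-p(\mu)-Tt\,n\le\tfrac92\,t^2\,Tn . \label{taylor}
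\ee
The same holds for $p_N$ and $n_N$. Combine the lower bound for $p$ with the upper bound for $p_N$, and use $\delta_N(\mu+Tt)\le e\,\delta_N(\mu)$. This gives
\[
Tt\,(n-n_N)\le(1+e)\,\delta_N+\tfrac92\,t^2\,Tn_N .
\]
The choices $t=\pm\sqrt{\delta_N/(Tn_N)}$ yield Eq.~\eqref{nerr}.

Equation \eqref{ode} can replace the strong-coupling density formula in the fitting stage of the thermometry scheme of Ref.~\cite{Zhao}. That fit then applies at weak and intermediate coupling, at zero field, and at temperatures where pairs break. Within the local density approximation, a trial triple $(T,\mu_0,h)$ is excluded as soon as the measured density differs from $n_N$ somewhere by more than the experimental uncertainty plus the bound \eqref{nerr}.

\end{document}
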